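# Domination without forks: an exact reduction to line graphs, a dichotomy, and optimal kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Mnich, van Leeuwen and Woeginger solved Dominating Set on claw-free graphs in time $O^*(8.9404^k)$ and Connected Dominating Set in time $O^*(36^k)$. We reduce both problems to line graphs in polynomial time without increasing $k$. This gives times $O^*(2.2351^k)$ and $O^*(2^k)$. The reduction extends to graphs that exclude an induced fork together with any fixed number of isolated vertices. For every forbidden induced subgraph not covered by this, both problems are W[1]-hard. We also show that the exponent of the known $O(k^3)$-vertex kernel is optimal unless NP ⊆ coNP/poly.

## 1. Introduction

Let $\gamma$, $\gamma_c$ and $\alpha$ denote the domination, connected domination and independence numbers, and let $L(H)$ be the line graph of $H$. Dominating Set (DS) asks whether $\gamma(G)\le k$, and Connected Dominating Set (CDS) whether $\gamma_c(G)\le k$. Edge Dominating Set (EDS) asks whether $\gamma(L(H))\le k$. The parameter is $k$, and $O^*$ hides polynomial factors, which we do not optimise.

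A graph is *$F$-free* if it has no induced copy of $F$. The *claw* is $K_{1,3}$, and the *fork* is the claw with one edge subdivided. The *double star* is the six-vertex tree with two adjacent vertices of degree three. Let $F_s$ be the fork together with $s$ isolated vertices. Every claw-free graph is $F_s$-free.

### Previous results

Cygan et al. [5] solved DS on claw-free graphs in time $O^*(2^{O(k^2)})$. Hermelin, Mnich, van Leeuwen and Woeginger [9] used the Chudnovsky–Seymour structure theory to obtain the following bounds, which to my knowledge are still the best for this class:

- DS in time $O^*(9^k)$, refined in the same paper to $O^*(8.9404^k)$;
- CDS in time $O^*(36^k)$;
- a kernel for DS with $O(k^3)$ vertices.

Both problems are W[1]-hard [9], and indeed W[2]-hard [5], on $K_{1,4}$-free graphs. This gives a dichotomy when the forbidden graph is a star.

More is known for line graphs. EDS can be solved in time $O^*(2.2351^k)$ [10] and has a kernel with $O(k^2)$ vertices and $O(k^3)$ edges [8, 16]. CDS on line graphs amounts to Connected Vertex Cover, which can be solved in time $O^*(2^k)$ [4]. Recently Kundu et al. [11] gave a subexponential algorithm for EDS under an assumption on SAT, stated below.

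### New results

**Theorem 1 (exact reduction).** Fix $s\ge0$. Given an $F_s$-free graph $G$ on $n$ vertices, one can compute in polynomial time:

(a) a graph $H$ with at most $10n$ edges and $\gamma(L(H))=\gamma(G)$;

(b) if $G$ is connected, a connected graph $H$ with at least one edge, and an integer $d\ge0$, such that $\gamma_c(G)=\gamma_c(L(H))+d$.

**Theorem 2 (algorithms and dichotomy).** Let $F$ be any fixed graph. If $F$ is an induced subgraph of some $F_s$, then on $F$-free graphs DS can be solved in deterministic time $O^*(2.2351^k)$ and CDS in deterministic time $O^*(2^k)$. Otherwise both problems are W[1]-hard on $F$-free graphs.

In the next theorem, a kernel must output a graph in the same class, whereas a compression may output an instance of any problem.

**Theorem 3 (optimal kernels).** Fix $s\ge0$. DS on $F_s$-free graphs has a kernel with $O(k^3)$ vertices that can be encoded in $O(k^3)$ bits. Unless NP ⊆ coNP/poly, the following hold for every $\varepsilon>0$.

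(a) EDS has no compression to $O(k^{3-\varepsilon})$ bits, even on bipartite graphs. In particular, it has no kernel with $O(k)$ vertices.

(b) DS on claw-free graphs, and DS on $F_s$-free graphs, have no compression to $O(k^{3-\varepsilon})$ bits and no kernel with $O(k^{3-\varepsilon})$ vertices.

Theorem 1 transfers any running-time bound in $k$ from line graphs to $F_s$-free graphs. For example, the Quantitative SAT Assumption in [11] is modelled on the recently announced refutations of the Exponential Time Hypothesis. It says that one deterministic algorithm decides width-$w$ CNF formulas with $N$ variables and $M$ clauses in time
$$O^*\big(2^{O(\min\{w^2N\log\log N/\sqrt{\log N},\ wM/\sqrt{\log M}\})}\big).$$
Under it, EDS can be solved in time $O^*(2^{O(k(\log\log k)^4/\sqrt{\log k})})$ [11, Theorem 1.4]. By Theorem 1(a), **the same conditional subexponential bound holds for DS on $F_s$-free graphs**. None of our three theorems uses this assumption. For CDS, an effective deterministic $O^*(2^{o(k)})$ bound would give one for Connected Vertex Cover, and hence imply FPT = W[1] [12, Theorem 12.1].

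### Method

The algorithms in [9] cut the graph into strips, guess which junctions between strips meet the solution, and solve a weighted problem for each guess. We use the same decomposition but make no guesses. Every strip turns out to behave, up to a *nonnegative* additive constant, like a line graph on at most nine vertices. Replacing pieces up to an additive constant is a standard idea [1]. What is new is that the replacements can be line graphs that cost no more than the originals.

We then show that a connected fork-free graph containing a claw is easy. This is in the spirit of Lozin and Milanič's treatment of independent sets [13].

## 2. Tools

We use the following standard fact several times.

(†) In a connected graph, a dominating set with $p$ components can be made connected by adding at most $2(p-1)$ vertices.

It holds because two closest components are at distance at most three.

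### Strips

A *strip decomposition* of $G$ consists of a set of *nodes* and a partition of $V(G)$ into nonempty *strips*. Each strip $S$ has one or two distinct nodes as its *ends*, and a nonempty *end set* $S_a\subseteq S$ for each end $a$. We require two conditions:

- For each node $a$, the union $K_a$ of all end sets at $a$ is a clique.
- Every edge between different strips lies inside some $K_a$.

Form $J(S)$ from $G[S]$ by adding, for each end $a$, a vertex $z_a$ with neighbourhood $S_a$. Let $Z$ be the set of added vertices. A *spot* is a one-vertex strip with two ends. A *stripe* is a strip whose end sets are disjoint and for which $J(S)$ is connected and claw-free.

We need the following results, numbered as in the arXiv version of [9]. Proper W-joins are defined there, and serve here only to link (i) to (ii).

**Proposition 4** (Hermelin et al. [9]).

(i) (Lemma 7.3, Corollary 7.5, Lemmas 8.2 and 8.3.) From a claw-free graph one can compute in polynomial time a claw-free graph with no more vertices, the same $\gamma$, and no twins or proper W-joins. The same holds for connected claw-free graphs and $\gamma_c$.

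(ii) (Theorem 6.9, weakened.) Let $G$ be connected and claw-free, with $\alpha(G)>4$ and no twins or proper W-joins. In polynomial time one can either conclude that $G$ is a circular-arc graph, or find a strip decomposition into spots and stripes. For each of these stripes, $J(S)$ is a circular-arc graph or $\alpha(J(S))\le4$.

From now on, "stripe" means a stripe as in (ii).

### Thin layerings

A *thin layering* of $G$ is a partition of $V(G)$ into possibly empty layers $L_0,\dots,L_m$ with $\alpha(G[L_i])\le8$, such that every edge lies within a layer or joins consecutive layers.

**Lemma 5.** Given a thin layering, one can compute $\gamma(G)$ in polynomial time, and also $\gamma_c(G)$ if $G$ is connected.

*Proof.* Let $D$ be an optimal solution that meets $L_i$. Let $I$ be a maximal independent subset of $L_{i-1}\cup L_i\cup L_{i+1}$. Then $|I|\le24$, and $D'=(D\setminus L_i)\cup I$ is dominating. If $D$ is connected, every component of $G[D']$ meets these three layers, so there are at most 24 components. By optimality and (†), $|D\cap L_i|\le24+46=70$ for either problem.

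Now use dynamic programming over the layers. Store $D\cap(L_{i-1}\cup L_i)$, and check that $L_i$ is dominated when $D\cap L_{i+1}$ is chosen.

For CDS, first guess the last layer that meets $D$. Also store the partition of $D\cap L_i$ given by the components of the partial solution. Up to the guessed layer, require every component to meet the current layer. At the guessed layer, require a single component. In both problems there are polynomially many states. ∎

**Lemma 6.** Let $J$ be connected and claw-free, and either circular-arc or with $\alpha(J)\le4$. Then the distance layers from any set of one or two vertices form a thin layering.

*Proof.* It suffices to show that, in the circular-arc case, each layer from a single vertex has independence number at most four. This is clear for $L_0$ and $L_1$.

Let $i\ge1$. The union of the arcs in $L_0\cup\dots\cup L_{i-1}$ is connected, so its complement $I$ is an arc or is empty. Each arc of $L_i$ meets $I$ in the union of an initial and a final segment of $I$, possibly empty. Choose an arc of $L_i$ with the longest initial segment, and one with the longest final segment.

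Every arc of $L_{i+1}$ lies in $I$ and meets an arc of $L_i$, so it meets one of the two chosen arcs. Since $J$ is claw-free, $\alpha(J[L_{i+1}])\le4$. ∎

In particular, for every stripe, $J(S)$ has a thin layering with $L_0=Z$. It stays thin if we delete vertices of $Z$, join them, or attach leaves to them, placing the leaves in $L_0$.

### Gadgets

To *replace* a strip $S$ by a strip $S'$ with the same ends, delete $S$, insert $S'$, and join all of $S'_a$ to all of $K_a\setminus S$ for each end $a$.

A *gadget* is a graph $Q$ with one or two non-isolated *terminals*. We regard it as the strip $L(Q)$, in which the end set at a terminal consists of the edges incident with it. A spot is the gadget consisting of one edge between two terminals. To *mark* a vertex of a gadget means to attach a new pendant edge to it.

If every strip is a gadget, then the whole graph is the line graph of the multigraph obtained by identifying each terminal with its node. Parallel edges have the same closed neighbourhood in the line graph. Discarding duplicates therefore changes neither $\gamma$ nor $\gamma_c$.

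## 3. Replacing stripes: domination

Give each end of a strip $S$ a *state* in $\{0,1,2\}$, as in [9]. A set $Y\subseteq S$ is *feasible* for these states if:

- $Y$ dominates every vertex of $S$ outside the end sets in state 0;
- $Y$ meets every end set in state 2.

The *profile* $f_S$ gives the minimum size of a feasible set. We write $f_S(i,j)$ when the ends $a,b$ have states $i,j$.

For a stripe, the profile can be computed in polynomial time. In $J(S)$, delete $z_a$ if $a$ has state 1, and attach a leaf to $z_a$ if $a$ has state 0. Some minimum dominating set of the result contains no added leaf and contains $z_a$ exactly for the ends in state 0. So its size is the profile value plus the number of such ends, and Lemma 5 applies.

**Lemma 7.** If $G'$ arises from $G$ by replacing $S$ with $S'$, and $f_S=f_{S'}+d$ for a constant $d$, then $\gamma(G)=\gamma(G')+d$.

*Proof.* Let $D$ be a minimum dominating set of $G$, and put $X=D\setminus S$ and $Y=D\cap S$. Give an end $a$ state 0 if $X$ meets $K_a$. Otherwise give it state 2 if $Y$ meets $S_a$, and state 1 if not.

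Then $Y$ is feasible, so there is a feasible $Y'\subseteq S'$ with $|Y'|\le|Y|-d$. The set $X\cup Y'$ dominates $S'$. A vertex outside $S$ with a neighbour in $Y$ lies in $K_a$ for an end in state 0 or 2, so it remains dominated. Hence $\gamma(G')\le\gamma(G)-d$. The reverse inequality is symmetric. ∎

**Lemma 8.** For every stripe $S$ there are a gadget $Q$ with at most nine edges and an integer $d\ge0$ such that $f_S=f_Q+d$. Both can be read off from $f_S$.

*Proof.* Say that a set of edges *covers* its endpoints. In a gadget, a set of edges is feasible exactly when it covers:

- every terminal in state 2;
- an endpoint of every edge not incident with a terminal in state 0.

In particular, it covers every marked vertex other than a terminal in state 0.

Let $f=f_S$, let $c$ be its value when all states are 0, and put $g=f-c$. We construct $Q$ with $f_Q=g+c_Q$ and $c_Q\le c$. Then $d=c-c_Q$ works.

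The function $f$ is nondecreasing in each state. Raising one state from 0 to 2 increases it by at most one, since we can add a vertex of that end set.

**One end.** Here $(g(0),g(1),g(2))$ is $011$, $001$ or $000$. Use, respectively:

- a marked terminal $a$, with $c_Q=0$;
- a path $auv$ with $v$ marked, with $c_Q=1$;
- an edge $au$ with $u$ marked, with $c_Q=1$.

In the last two cases $c=f(1)\ge1$.

**Two ends.** The end sets are disjoint and nonempty, so $f(1,0),f(0,1)\ge1$ and $f(2,2)\ge2$. We may exchange $a$ and $b$. In the table, $g$ is written row by row, with rows indexed by the state of $a$.

| | $g$ | Edges before marking | Marked | $c_Q$ |
|---|---|---|---|---|
| A1 | 011/122/122 | none | $a,b$ | 0 |
| A2 | 011/112/112 | $au,ub$ | $a$ | 0 |
| A3 | 011/111/112 | $au,ub$ | none | 0 |
| A4 | 011/112/122 | $ax,ay,bx,by,xu,uv,vy$ | $u,v$ | 1 |
| A5 | 001/001/112 | $au,bu,uv$ | $v$ | 1 |
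| A6 | 001/011/112 | $au,uw,wv,vb$ | $w$ | 1 |
| A7 | 001/111/112 | $ax,xu,uv,vb$ | $u,v$ | 1 |
| A8 | 001/112/112 | $uv,vb$ | $a,u$ | 1 |
| B1 | 001/001/111 | $au,uv,vb$ | $u,v$ | 1 |
| B2 | 001/001/011 | $au,uv,vb$ | $u$ | 1 |
| B3 | 000/001/011 | $au,uv,vb$ | none | 1 |
| B4 | 001/001/001 | $ua,ab$ | $u$ | 1 |
| B5 | 000/001/001 | $au,ub$ | $a,u$ | 1 |
| B6 | 000/000/001 | $au,ub$ | $u$ | 1 |
| B7 | 000/000/000 | $au,vb$ | $u,v$ | 2 |

In every row $f_Q=g+c_Q$. Except for A4, the gadgets are small forests, and their profiles follow directly from the description of feasibility above.

In A4, the only single edge covering both marked vertices is $uv$, and it is feasible only for $(0,0)$. The pairs $\{xu,vy\}$ and $\{uv,bx\}$ are feasible for $(1,1)$ and $(0,2)$ respectively. Two edges covering $u,v,b$ must be $uv$ and one of $bx,by$. They leave an edge at $a$ undominated, so $f_Q(1,2)\ge3$. Finally, $\{uv,ax,by\}$ is feasible for $(2,2)$. Symmetry and monotonicity give the other entries.

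It remains to treat every possible $g$.

*Case A: $g(2,2)=2$.* Then $g(0,2)=g(2,0)=1$. Up to symmetry there are three subcases.

- If $g(1,0)=g(0,1)=1$, the remaining entries lie in $\{1,2\}$, and monotonicity leaves A1–A4.
- If $g(1,0)=g(0,1)=0$, then $g(1,2)=g(2,1)=1$. This leaves A5 and A6.
- If $g(1,0)=1$ and $g(0,1)=0$, then $g(1,1)=g(2,1)=1$. This leaves A7 and A8.

We have $c_Q\le c$ whenever $c\ge1$. If $c=0$, we are in the first subcase and $S=S_a\cup S_b$. Every nonempty subset of $S$ then meets an end set, so $f(1,1)=\min\{f(1,2),f(2,1)\}$. This excludes A4, and so $c_Q=0$.

In the remaining cases $g(2,2)\le1$, so $c\ge1$.

*Case B: $g(2,2)\le1$ and $g(1,1)=0$.* If $g(2,2)=0$, then $c=f(2,2)\ge2$, and we use B7. Otherwise each of the pairs $(g(0,2),g(1,2))$ and $(g(2,0),g(2,1))$ is $00$, $01$ or $11$. The six unordered choices are B1–B6.

*Case C: $g(1,1)=g(2,2)=1$.* For some $p,q\in\{0,1,2\}$, the zeros of $g$ are the states $(i,0)$ with $i\le p$ and $(0,j)$ with $j\le q$. Start with the edge $ab$ and a separate marked vertex $w$.

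- If $p=0$, mark $a$.
- If $p=1$, add a path $auw$ through a new vertex $u$.
- If $p=2$, mark $a$ and add the edge $aw$.

Do the same for $b$ according to $q$. Every feasible set covers $w$. The edge $ab$ together with the pendant edge at $w$ is feasible for $(2,2)$. Hence $1\le f_Q\le2$.

Suppose a single edge is feasible for $(i,j)$ with $i\ge1$. It must be the edge at $w$ that was added for $a$, and $i\le p$. The same holds for $b$, so $i$ and $j$ cannot both be positive. Conversely, that edge is feasible for $(p,0)$; if $p=0$, use the pendant edge at $w$. The same holds for $(0,q)$. Thus $f_Q=g+1$. ∎

## 4. Replacing stripes: connected domination

Let $S$ be a strip with disjoint end sets and with $J(S)$ connected. For a nonempty set $I$ of ends, put $S_I=\bigcup_{a\in I}S_a$.

- Let $h_S(I)$ be the minimum size of a possibly empty set $Y\subseteq S$ that dominates $S\setminus S_I$ and has every component meeting $S_I$.
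- If $S$ has two ends, let $h_S(*)$ be the minimum size of a connected set $Y\subseteq S$ that dominates $S$ and meets both end sets.

The vertices of $Z$ are simplicial, so $G[S]$ is connected and these values are finite.

For stripes, Lemma 5 computes them. Attaching leaves to $z_a$ and $z_b$ in $J(S)$ gives a graph with $\gamma_c=h_S(*)+2$. For $h_S(I)$, delete $z_a$ for $a\notin I$, attach a leaf to $z_a$ for $a\in I$, and add the edge $z_az_b$ if $|I|=2$. The result has $\gamma_c=h_S(I)+|I|$.

**Lemma 9.** For every stripe $S$ one can find a connected gadget $Q$ with disjoint end sets, and an integer $d\ge0$, such that $h_S=h_Q+d$.

*Proof.* For one end, use a marked terminal, which has $h_Q=0$. For two ends, put $t=h_S(*)\ge2$. We claim that
$$t-2\ \le\ h_S(\{a,b\})\ \le\ t-1\ \le\ h_S(\{a\}),\,h_S(\{b\})\ \le\ t .$$

The last inequality is immediate. A set attaining $h_S(\{a\})$ is nonempty, connected, and dominates $S$. Adding a vertex of $S_b$ proves the third inequality; the case of $b$ is symmetric.

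If $Y$ attains $h_S(\{a,b\})$, then $Y\cup Z$ dominates $J(S)$ and has at most two components. Apply (†) and then remove the simplicial vertices $z_a,z_b$. This proves the first inequality.

For the second, let $Y$ attain $t$, and let $z_av_1v_2\cdots z_b$ be a shortest path with interior in $Y$. The end sets are disjoint, so $v_2\in Y$. Every neighbour $u\in S$ of $v_1$ lies in $S_a\cup N[v_2]$, since otherwise $z_a,v_2,u$ would be the leaves of a claw at $v_1$. Thus $Y\setminus\{v_1\}$ dominates $S\setminus S_a$. Each of its components contains a neighbour of $v_1$. So it either meets $S_a$, or contains $v_2$ and therefore meets $S_b$. This proves the claim.

Let $Q$ be the path $aub$, marked as follows:

- mark $u$ if $h_S(\{a,b\})=t-1$;
- mark $b$ if $h_S(\{a\})=t$;
- mark $a$ if $h_S(\{b\})=t$.

Then $h_Q(*)=2$. The value $h_Q(\{a,b\})$ is 1 if $u$ is marked and 0 otherwise. The value $h_Q(\{a\})$ is 2 if $b$ is marked and 1 otherwise, and symmetrically for $h_Q(\{b\})$. Hence $h_S=h_Q+(t-2)$. ∎

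Call $S$ *spanning* if every vertex outside $S$ lies in $K_a$ for some end $a$ of $S$. Replacing $S$ does not affect whether the strip in its position is spanning.

**Lemma 10.** Let $G$ be connected, let $S$ be a non-spanning strip, and let $G'$ arise by replacing $S$ with $S'$. If $h_S=h_{S'}+d$, then $G'$ is connected and $\gamma_c(G)=\gamma_c(G')+d$.

*Proof.* Let $D$ be a minimum connected dominating set of $G$, and put $X=D\setminus S$ and $Y=D\cap S$. Since $S$ is not spanning, $X\ne\emptyset$. So every component of $G[Y]$ has a neighbour in $X$, and therefore meets an end set.

Suppose a component meets two end sets. As end sets are cliques, it is the only component. Also $Y$ dominates $S$, so $|Y|\ge h_S(*)$. Let $Y'$ attain $h_{S'}(*)$. Both $Y$ and $Y'$ are connected, and they have the same neighbours outside the strip. Hence $X\cup Y'$ is a connected dominating set of $G'$.

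Otherwise each component meets exactly one end set $S_a$. Its neighbours outside $S$ form the clique $K_a\setminus S$, and this clique meets $X$. It follows that $X$ is connected and dominates $G-S$. Let $I$ be the set of ends $a$ for which $X$ meets $K_a$. This set is nonempty, because either $Y\ne\emptyset$ or $X$ dominates $S$. We have $|Y|\ge h_S(I)$. If $Y'$ attains $h_{S'}(I)$, then $X\cup Y'$ is a connected dominating set of $G'$.

In both cases $G'$ is connected and $\gamma_c(G')\le\gamma_c(G)-d$. The reverse inequality is symmetric. ∎

## 5. Fork-free graphs and the proof of Theorem 1

**Lemma 11.** If $G$ is connected, fork-free and contains a claw, then $\gamma(G)$ and $\gamma_c(G)$ can be computed in polynomial time.

*Proof.* Write $(v;p,q;x,y)$ for the fork with edges $vp,vq,vx,xy$. Fix an induced claw $C$ with centre $v$ and leaves $a_1,a_2,a_3$, and put $W=V(G)\setminus N[C]$. If $W=\emptyset$, then $\gamma\le\gamma_c\le4$ and we use exhaustive search. Otherwise let $X=N(W)$ be the set of vertices outside $W$ with a neighbour in $W$. Call the components of $G[W]$ *pieces*.

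*(1) Every $x\in X$ is adjacent to at least two leaves of $C$.*

Suppose $x$ misses $a_1$ and $a_2$, and let $w\in W$ be a neighbour of $x$. If $x$ is adjacent to $v$, then $(v;a_1,a_2;x,w)$ is an induced fork. Otherwise $x$ is adjacent to $a_3$, and $(v;a_1,a_2;a_3,x)$ is one.

*(2) A vertex $x\in X$ with a neighbour in a piece is adjacent to the whole piece.*

Otherwise the piece has an edge $ww'$ with $x$ adjacent to $w$ but not to $w'$. For two leaves $a,a'$ adjacent to $x$, we get the induced fork $(x;a,a';w,w')$.

Choose $x\in X$ adjacent to as many pieces as possible. Let $P_1,\dots,P_r$ be the pieces not adjacent to $x$, and pick $w_i\in P_i$.

*(3) The sets $B_i=N[P_i]$ are pairwise disjoint.*

Otherwise some $y\in X$ is adjacent to $w_i$ and $w_j$, with $i\ne j$. By the choice of $x$, some $w\in W$ in another piece is adjacent to $x$ but not to $y$. If $xy$ is an edge, then $(y;w_i,w_j;x,w)$ is an induced fork. If not, (1) gives a leaf $a$ adjacent to both $x$ and $y$, and $(y;w_i,w_j;a,x)$ is an induced fork.

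The set $C\cup\{x\}$, together with one vertex of each $N(P_i)$, is connected and dominating. So an optimal solution $D$ to either problem has $|D|\le r+5$.

Choose $y_i\in D\cap B_i$, taking it from $N(P_i)$ whenever possible. For CDS this is always possible: otherwise $D\subseteq P_i$, and $D$ would not dominate $C$. Let $Y$ be the set of those $y_i$ that lie in $N(P_i)$.

*(4) If $y_i,y_j\in Y$ are adjacent, then $N(y_i)\setminus(B_i\cup B_j)\subseteq N(y_j)$.*

A counterexample $u$ would give the induced fork $(y_i;u,w_i;y_j,w_j)$.

*(5) $G[Y]$ is a disjoint union of at most three cliques.*

By (3) and (4), its components are cliques. By (1), among four pairwise nonadjacent vertices of $Y$, some three $y_i,y_j,y_l$ are adjacent to a common leaf $a$. Then $(a;y_i,y_j;y_l,w_l)$ is an induced fork.

Let $R$ consist of $D\setminus\{y_1,\dots,y_r\}$ and two vertices from each of these cliques, or the single vertex of a one-vertex clique. Then $|R|\le11$.

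For CDS, enlarge $R$ as follows. The set $D$ is partitioned into at most eight cliques, each meeting $R$. Add the endpoints of at most seven edges of $G[D]$ that link these cliques together. Then $|R|\le25$, $G[R]$ is connected, and $D\subseteq N[R]$.

In either problem, every vertex of $D\setminus R$ is some $y_i$, and it satisfies
$$N[y_i]\subseteq N[R]\cup B_i .$$
This is clear if $y_i\in P_i$. Otherwise $R$ contains two vertices $y_j,y_l$ of the clique of $y_i$. A neighbour of $y_i$ outside $B_i$ avoids at least one of $B_j,B_l$, so (4) applies.

Consequently $V(G)\setminus N[R]\subseteq\bigcup_iB_i$. Moreover, by (3), whenever $B_i\setminus N[R]$ is nonempty, we have $y_i\notin R$, and $y_i$ alone dominates $B_i\setminus N[R]$.

The algorithm tries every set $R$ of at most 25 vertices. For each $i$ with $B_i\not\subseteq N[R]$, it adds one vertex that dominates $B_i\setminus N[R]$. For CDS, this vertex must also have a neighbour in $R$. If no such vertex exists, it discards $R$. It returns the smallest valid solution found. For the set $R$ constructed above, all the required vertices exist, and any choice of them gives a valid solution of size at most $|D|$. ∎

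**Proof of Theorem 1.** Suppose first that $G$ contains an induced fork. A maximal independent set outside its closed neighbourhood has fewer than $s$ vertices. Hence $\gamma(G)\le s+4$, and $\gamma_c(G)\le3(s+4)$ if $G$ is connected. Exhaustive search finds the optimum.

Otherwise $G$ is fork-free. Solve the components that contain a claw by Lemma 11, and apply Proposition 4(i) to the others. Resulting components with $\alpha\le4$, and those that Proposition 4(ii) reports to be circular-arc, are solved by Lemmas 5 and 6. Each remaining component has a decomposition into spots and stripes.

(a) Replace every stripe using Lemmas 7 and 8. We obtain a graph $H_0$ with at most $9n$ edges and $\gamma(G)=\gamma(L(H_0))+d$. Here $d$ is the sum of the offsets and the optima of the solved parts, so $0\le d\le n$. Adding $d$ isolated edges to $H_0$ gives $H$.

(b) Process the stripes one at a time. If the current stripe $S$ is not spanning in the current graph, replace it using Lemmas 9 and 10.

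If $S$ is spanning, the vertices outside $S$ are covered by two cliques. Using them in place of $L_0=Z$ in the layering of $J(S)$ gives a thin layering of the current graph. Lemma 5 and the accumulated offsets then determine $\gamma_c(G)$.

Whenever $\gamma_c(G)$ has been determined, output $H=K_2$ and $d=\gamma_c(G)-1$. Otherwise all stripes are replaced, and we end with a connected line graph and a nonnegative total offset. ∎

*Remark.* Bouquet et al. [3] showed that DS is polynomial on claw-free graphs of diameter two, and left the $F_s$-free case open. Their result, Lemma 11 and the first paragraph of the last proof show that this case is polynomial too.

## 6. The dichotomy

**Lemma 12.** DS and CDS are W[1]-hard on double-star-free graphs.

*Proof.* We encode inequalities by nested neighbourhoods, a device familiar from geometric domination [14].

**An auxiliary problem.** Consider variables $X_1,\dots,X_r$ with explicitly listed, nonempty domains $D_1,\dots,D_r$. Each constraint has the form $\varphi(X_i)\ge\psi(X_j)$, where $i\ne j$, $\varphi:D_i\to[N]$ and $\psi:D_j\to[N]$.

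Such a system can express that a graph on $[n]$ has a clique of size $\kappa\ge2$. Use $\kappa$ variables ranging over the vertices. For each pair of them, use a variable ranging over ordered pairs of adjacent vertices. Equate its two coordinates with the two vertex variables, writing each equation as two inequalities.

Next, replace each variable by one copy per occurrence. Number its domain by an injection $\iota$, and force the copies to agree by the constraints
$$\iota(X^{1})\ge\iota(X^{2})\ge\dots\ge\iota(X^{m})\ge\iota(X^{1}).$$
Now every variable occurs in exactly three constraints, $2\le r=O(\kappa^2)$, and $N=n^2$ suffices.

**The graph.** Make the domains $D_i$ disjoint cliques, with no edges between them. Add the following *links*, again with no edges between different links:

- for each $i$, a vertex $g_i$ adjacent to all of $D_i$;
- for each $i<r$, a vertex $e_i$ adjacent to all of $D_i\cup D_{i+1}$;
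- for each constraint $\varphi(X_i)\ge\psi(X_j)$, a clique $\{c_1,\dots,c_N\}$, where $c_p$ is adjacent to $d\in D_i$ if $p\le\varphi(d)$, and to $d'\in D_j$ if $p>\psi(d')$.

Values $d,d'$ dominate this clique exactly when they satisfy its constraint. They also satisfy it whenever they have a common neighbour in the clique.

**There is no induced double star.** The neighbourhoods of $g_i$ and $e_i$ are covered by two cliques, so these vertices are not centres of claws. A claw centred at $c_p$ would have leaves $d\in D_i$, $d'\in D_j$ and some $c_q$. But $d$ and $d'$ have the common neighbour $c_p$, so they dominate $c_q$. Hence every claw has its centre in a domain.

The two centres of an induced double star are adjacent centres of claws, so they lie in the same $D_i$. Each of the four leaves is adjacent to exactly one of them, so it lies in one of the three constraint cliques of $X_i$. This is impossible, since the leaves are pairwise nonadjacent.

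**Correctness.** A satisfying assignment is a dominating set of size $r$. Adding all the $e_i$ gives a connected dominating set of size $2r-1$.

Conversely, a dominating set of size at most $r$ consists of one vertex from each $D_i\cup\{g_i\}$. We may replace $g_i$ by any vertex of $D_i$. The chosen values then satisfy all constraints.

Finally, let $D$ be a connected dominating set of size at most $2r-1$. It meets every $D_i$, because of $g_i$. Each link is adjacent to at most two domains. So connectivity requires at least $r-1$ links whose intersection with $D$ is adjacent to vertices of $D$ in two different domains.

By counting, $D$ consists of one value $d_i$ from each domain and $r-1$ link vertices, each adjacent to two chosen values. Every constraint clique therefore either contains a common neighbour of its two chosen values or is dominated by them. So all constraints hold. ∎

**Proof of Theorem 2.** Suppose $F$ is an induced subgraph of $F_s$, so that Theorem 1 applies. For DS, run the $O^*(2.2351^k)$ algorithm of [10] on $(H,k)$.

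For CDS, put $k'=k-d$ and reject if $k'<1$. For $k'\ge1$, we have $\gamma_c(L(H))\le k'$ exactly when $H$ has a connected vertex cover with at most $k'+1$ vertices. In one direction, take the endpoints of the chosen edges. In the other, take a spanning tree of the cover, or any edge if the cover is a single vertex. The algorithm of [4] decides this in time $O^*(2^k)$.

For the converse, both problems are W[1]-hard on $F'$-free graphs when $F'$ is any of
$$C_3,\quad C_4,\quad C_5,\quad 2K_2,\quad K_{1,4},\quad\text{the double star}.$$
The last two cases are [5, 9] and Lemma 12. The first four follow from standard reductions (cf. [15]). Take the incidence graph of a Set Cover instance with optimum $\tau$.

- Making the sets a clique gives a split graph with $\gamma=\gamma_c=\tau$. Split graphs have no induced $C_4$, $C_5$ or $2K_2$.
- Adding instead a vertex adjacent to all sets and to a new leaf gives a bipartite graph with $\gamma=\gamma_c=\tau+1$.

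So both problems are hard if $F$ contains one of these six graphs as an induced subgraph. Suppose it contains none. Longer cycles contain an induced $2K_2$, so $F$ is a forest. At most one of its components has an edge. That component has diameter at most three and maximum degree at most three, so it is a subtree of the double star. It is a proper subtree, so it lies in the fork. Hence $F$ is an induced subgraph of some $F_s$. ∎

## 7. Kernels: proof of Theorem 3

### Upper bound

Apply Theorem 1(a), followed by the standard EDS kernel (cf. [8, 16]), which we recall in order to count bits.

Take a maximal matching of $H$, and reject if it has more than $2k$ edges. Otherwise its endpoints form a vertex cover $C$ with $|C|\le4k$. For each $v\in C$, keep $2k+1$ of its neighbours, or all of them if there are fewer. Let $H'$ be induced by $C$ and the kept vertices.

Every deleted edge joins a deleted vertex to a vertex $v\in C$ whose degree in $H'$ is at least $2k+1$. Any solution for $H'$ of size at most $k$ covers $v$, so it is a solution for $H$. Conversely, a deleted edge in a solution for $H$ can be replaced by any edge of $H'$ at $v$.

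The graph $H'$ has $O(k^2)$ vertices, and all its edges meet $C$. So it is described by $O(k^3)$ bits, and the claw-free graph $L(H')$ has $O(k^3)$ vertices.

### Lower bound

We use the following criterion of Dell and van Melkebeek [7], in the form given by Bodlaender, Jansen and Kratsch [2]; see also [6].

> Consider $t$ instances of an NP-hard problem, each of size at most $\sigma$, all in one class of a polynomial equivalence relation. Suppose one can always compute in polynomial time an instance of a parameterized problem $\Pi$, with parameter at most $t^{1/3}\sigma^{O(1)}$, that is positive exactly when some input is positive. Then $\Pi$ has no compression to $O(k^{3-\varepsilon})$ bits unless NP ⊆ coNP/poly.

**Bundles.** Take a bipartite graph between a set of *items* and a set $R$ of *resources*. Let the items be partitioned into a family $\mathcal B$ of nonempty *bundles*. Call a set of bundles *matchable* if all their items can be matched to distinct resources. Let $\mu$ be the maximum size of a matchable set.

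Form a bipartite graph $H$ by attaching a pendant edge to each resource and adding, for each bundle, a *centre* adjacent to its items. We claim that
$$\gamma(L(H))=|R|+|\mathcal B|-\mu. \tag{$*$}$$

Given a matchable set, take its matching, the pendant edges at unused resources, and one edge at the centre of each remaining bundle. These edges dominate all edges, which proves "$\le$".

For "$\ge$", recall that some minimum edge dominating set is a maximal matching $M$ [17]. It covers every resource. Every edge of $H$ contains exactly one vertex that is a resource or a centre. So $|M|$ equals $|R|+|\mathcal B|$ minus the number of uncovered centres. All items of an uncovered centre are matched to resources, so these bundles form a matchable set. This proves $(*)$.

**The composition.** We start from the NP-hard problem 3-Set Packing: given $m$ triples in $[n]$ and an integer $q\le m$, decide whether $q$ of the triples are pairwise disjoint. We may assume that all inputs share $n,m,q$.

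By repeating inputs, assume there are $T^3$ of them, where $T=\lceil t^{1/3}\rceil$. Index them by $(x,y,z)\in[T]^3$. Let $E^{xyz}_i(e)$, for $e\in[3]$, be the elements of the $i$-th triple of input $(x,y,z)$.

Below, $p\in[q]$, $i\in[m]$, $e\in[3]$, $u\in[n]$ and $x,y,z\in[T]$. The resources are the $q+3$ *tokens* $\tau_1,\dots,\tau_q,\tau_X,\tau_Y,\tau_Z$, together with all
$$A(p,x),\qquad B(p,y,e),\qquad C(z,u).$$

A bundle *claims* a resource by having an item adjacent only to that resource. The bundles are as follows.

- $X_x$ claims $\tau_X$ and every $A(p,x')$ with $x'\ne x$.
- $Y_y$ claims $\tau_Y$ and every $B(p,y,e)$.
- $Z_z$ claims $\tau_Z$ and every $C(z',u)$ with $z'\ne z$.
- $W_{p,x,i}$ claims $\tau_p$ and $A(p,x)$. It also has an item for each pair $(y,e)$. This item is adjacent to $B(p,y,e)$ and to $C(z,E_i^{xyz}(e))$ for every $z$.

Suppose $q+3$ bundles are matchable. Every bundle claims a token, so there is exactly one for each token. Say they are $X_x$, $Y_y$, $Z_z$ and $W_{p,x_p,i_p}$ for $p\in[q]$. The claims of $X_x$ force $x_p=x$ for all $p$. The claims of $Y_y$ and $Z_z$ force item $(y,e)$ of $W_{p,x,i_p}$ to use $C(z,E^{xyz}_{i_p}(e))$. These $3q$ resources are distinct, so the triples $i_1,\dots,i_q$ of input $(x,y,z)$ are pairwise disjoint.

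Conversely, given $q$ disjoint triples in input $(x,y,z)$, choose these same bundles. Match the claiming items and the items $(y,e)$ as above. For $y'\ne y$, match item $(y',e)$ of $W_{p,x,i_p}$ to $B(p,y',e)$. No resource is used twice.

By $(*)$, some input is positive exactly when $\gamma(L(H))\le k$, where
$$k=|R|+|\mathcal B|-(q+3)=T\,(qm+4q+n+3).$$
The construction takes polynomial time, so the criterion proves (a). A kernel with $O(k)$ vertices is excluded because it would give $O(k^2)$ bits.

Line graphs are claw-free, so the bound on bits in (b) follows. Finally, suppose a kernel outputs a claw-free or $F_s$-free graph on $N=O(k^{3-\varepsilon})$ vertices. We may assume that its parameter is at most $N$. Theorem 1(a) turns this output into an equivalent EDS instance with at most $10N$ edges. That instance takes $O(N\log N)=O(k^{3-\varepsilon/2})$ bits, contradicting (a). ∎
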